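# A short proof of the CLT for circular β-ensembles at high temperature, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardy and Lambert proved a central limit theorem, with a rate in the Wasserstein distance $W_2$, for linear statistics of the circular log-gas at inverse temperature $2\beta/N$. We give a short, self-contained proof under weaker hypotheses. The law of the gas is at most $CN^\beta$ times a product measure, so Hoeffding's inequality controls the errors in a single integration by parts. A few more lines give the optimal rate $N^{-1/2}$.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $e_k(x)=e^{ikx}$, and put

$$g(x)=-\log|1-e^{ix}|=\sum_{k\ge1}\frac{\cos kx}{k},\qquad Gw(x)=(g*w)(x)=\int_{\mathbb T}g(x-y)w(y)\,dy .$$

Then $G1=0$ and $Ge_k=\pi e_k/|k|$ for $k\neq0$. So $G$ is symmetric and nonnegative on $L^2$, commutes with differentiation, and maps the Sobolev space $H^s$ boundedly into $H^{s+1}$.

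Fix $\beta>0$ and a potential $V:\mathbb T\to\mathbb R$. The particles $x_1,\dots,x_N\in\mathbb T$ have joint density

$$P_N\propto\exp\Big(-\frac\beta N\sum_{j\ne l}g(x_j-x_l)-\sum_jV(x_j)\Big).$$

The equilibrium measure $\mu=\rho\,dx$ is the probability measure that minimises

$$\mathcal F(\rho)=\beta\int\rho\,G\rho+\int V\rho+\int\rho\log\rho .$$

A minimiser exists because $\mathcal F$, set to $+\infty$ on measures without a density, is lower semicontinuous on the weakly compact set of probability measures. We write $\eta(\phi)=\int\phi\,d\eta$ and

$$\mu_N=\frac1N\sum_j\delta_{x_j},\qquad \nu=\sqrt N\,(\mu_N-\mu).$$

The limiting variance of $\nu(\psi)$ in [HL] is $\sigma^2=\int\psi'\,(\mathscr L^{-1}\psi)'\,d\mu$, where

$$\mathscr L\phi=T\phi',\qquad Tf=-\frac{(\rho f)'}{\rho}-2\beta\,G\big((\rho f)'\big).$$

(Their Hilbert transform is $w\mapsto(Gw)'/\pi$.) They invert $\mathscr L$ for the scalar product $\int\phi_1'\phi_2'\,d\mu$, which ignores additive constants. In terms of $f=(\mathscr L^{-1}\psi)'$, their definition therefore reads

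$$Tf=\psi+\text{const},\qquad \int f\,dx=0,\qquad \sigma^2=\mu(f\psi').\tag{1}$$

Lemma 2 shows that this determines $f$ and $\sigma\ge0$.

**Theorem.** *Let $\beta>0$, $V\in H^2(\mathbb T)$ and $1\le p<\infty$. There is $C=C(\beta,V,p)$ such that the following hold for all $N\ge2$ and all real $\psi$.*

*(a) If $\psi\in C^1(\mathbb T)$, then*
$$W_p\big(\nu(\psi),\mathcal N(0,\sigma^2)\big)\le C\,\|\psi'\|_\infty\,\frac{\log N}{\sqrt N}.$$

*(b) If $\psi\in H^2(\mathbb T)$, then*
$$W_p\big(\nu(\psi),\mathcal N(0,\sigma^2)\big)\le \frac{C\,\|\psi''\|_{L^2}}{\sqrt N}.$$

*(c) For $p>1$, the order $N^{-1/2}$ cannot be improved, even for $V=0$ and $\psi=\cos x+\cos2x$.*

### Previous results

Hardy and Lambert [HL, Theorem 1.2] assume $V\in C^{3,1}$ and $\psi\in C^{2\gamma+1}$ for an integer $\gamma\ge2$. They prove convergence in law, with

$$W_2\big(\nu(\psi),\mathcal N(0,\sigma^2)\big)\le C(\beta,V,\psi)\sqrt{\frac{\log N}{N^{(\gamma-1)/(\gamma+1)}}}.$$

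Since $(\gamma-1)/(\gamma+1)<1$, part (a) with $p=2$ already contains their theorem. Part (b) also improves the rate $\sqrt{\log N/N}$ that they state for $\psi\in C^\infty$. Part (c) confirms their expectation that this rate is optimal up to the logarithm.

There are three later approaches in this temperature regime.

- Dworaczek Guera and Memin [DM] prove the CLT on the real line through convergence of Laplace transforms. They use concentration of measure and Schrödinger operator theory.
- Mazzuca and Memin [MM] treat polynomial potentials and test functions by transfer operators.
- Delgadino and Gvalani [DG], Delgadino, Gvalani and Rosenzweig [DGR], and Wang and Zhao [WZ] prove $N$-uniform bounds on centred partition functions, in any dimension. The proof in [DGR] uses truncation and exponential inequalities for $U$-statistics, and the proof in [WZ] uses a Mayer–Penrose expansion. From these bounds, [DGR] deduce a CLT for the Gibbs measure. For the associated diffusions, [WZ] deduce an $N^{-1/2}$ Gaussian approximation against smooth observables.

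I know of no proof of the $W_2$ bound above other than the original one. However, [DGR] announce sharp quantitative CLTs in companion work that I have not seen, and this may overlap with (b).

### What is new

The main contribution is the proof of (a), in Sections 2–5. It differs from [HL] in two ways.

1. **Concentration comes from independent particles.** We prove $P_N\le CN^\beta\rho^{\otimes N}$ pointwise. Hoeffding's inequality then bounds all Fourier modes of $\nu$, uniformly in the frequency. This replaces the regularisation of configurations and the Coulomb transport inequality. The $N$-uniform estimates of [DG, DGR, WZ] are not needed, even for (b).
2. **There is no spectral theory.** We solve (1) by the Riesz representation theorem and apply Stein's method to one real random variable. This removes the eigenbasis of $\mathscr L$, Weyl asymptotics, eigenfunction estimates, normal approximation in growing dimension, and truncation.

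Several ingredients are known. Inverting an operator such as $T$ goes back to Johansson [J]. It is combined with Stein's method in [AHMP] at fixed temperature and in [DLP] at intermediate temperatures. Lemma 3 rests on the standard splitting of the energy around $\mu$ and a standard type of lower bound for the remainder; see [S, AS]. Lemma 5 is a one-dimensional form of inequalities in [LNP, LLW], proved by the interpolation of [OV].

All these ingredients are proved below. Beyond textbook analysis, we use only Hoeffding's inequality [H]: if $\xi_1,\dots,\xi_N$ are independent with values in $[-1,1]$, then

$$\mathbb P\Big(\Big|\sum_j(\xi_j-\mathbb E\xi_j)\Big|>t\sqrt N\Big)\le2e^{-t^2/2}.$$

**Conventions.** From now on $V\in H^2$. Constants $C$ depend only on $\beta$, $V$ and the moment exponents in use. The $L^q$ norm of a random variable is $\|\cdot\|_q$. We write $w=\sum_k\hat w_ke_k$. We use freely that $H^1$ and $H^2$ are Banach algebras and that $\|w\|_\infty\le\sum_k|\hat w_k|\le C\|w\|_{H^1}$.

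## 2. The equilibrium measure and the variance

**Lemma 1.** *The function $\log\rho+V+2\beta G\rho$ is constant, and $\log\rho$, $\rho$ and $1/\rho$ belong to $H^2$.*

*Proof.* Let $\rho$ be any minimiser. Since $g$ is integrable and bounded below, the probability density $\tilde\rho\propto e^{-V-2\beta G\rho}$ is bounded and almost everywhere positive. Put $\rho_t=(1-t)\rho+t\tilde\rho$ for $0\le t\le1$. Expanding the quadratic term of $\mathcal F$ gives

$$\mathcal F(\rho_t)=\int\rho_t\log\frac{\rho_t}{\tilde\rho}+\beta t^2\int(\tilde\rho-\rho)\,G(\tilde\rho-\rho)+\text{const}.$$

All terms are finite because $\mathcal F(\rho)<\infty$ and $\tilde\rho$ is bounded. The first term is convex in $t$ and vanishes at $t=1$, so

$$0\le\mathcal F(\rho_t)-\mathcal F(\rho)\le-t\int\rho\log\frac\rho{\tilde\rho}+O(t^2).$$

Letting $t\to0$ shows that this relative entropy vanishes, so $\rho=\tilde\rho$.

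In particular $\rho\in L^2$. Hence $\log\rho=\text{const}-V-2\beta G\rho\in H^1$, and so $\rho\in H^1$. The same identity now gives $\log\rho\in H^2$, and so $\rho^{\pm1}\in H^2$. ∎

The minimiser is therefore unique, since $\mathcal F$ is strictly convex on bounded densities. Lemma 1 also lets us write

$$Tf=-f'-Sf,\qquad Sf=(\log\rho)'f+2\beta\big(G(\rho f)\big)',\tag{2}$$

where $S$ is bounded on $L^2$ and on $H^1$.

**Lemma 2.** *For real $\psi\in H^1$, problem (1) has a unique solution $f\in H^1$, and*

$$\|f\|_{H^1}\le C\sigma,\qquad \sigma\le C\|\psi\|_{L^2},\qquad \|f\|_{H^2}\le C\|\psi\|_{H^1}.$$

*Proof.* Let $L^2_0(\mu)$ be the space of real $u\in L^2(\mu)$ with $\mu(u)=0$. The map $f\mapsto u=-(\rho f)'/\rho$ is an isomorphism from $\{f\in H^1:\int f\,dx=0\}$ onto $L^2_0(\mu)$. Its inverse is $f(x)=\rho(x)^{-1}\big(a-\int_0^xu\rho\big)$, with $a$ fixed by $\int f\,dx=0$.

In terms of $u$, the equation is $u+2\beta G(\rho u)=\psi+\text{const}$. Equivalently,

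$$\mu(uv)+2\beta\int\rho v\,G(\rho u)=\mu(\psi v)\qquad\text{for all }v\in L^2_0(\mu).$$

Since $G$ is bounded and nonnegative, the left side is a scalar product equivalent to the usual one. The Riesz representation theorem gives a unique solution $u$.

Integrating by parts and then taking $v=u$, we get $\sigma^2=\mu(\psi u)\ge\mu(u^2)$. By Cauchy–Schwarz, $\|u\|_{L^2(\mu)}\le\sigma\le\|\psi\|_{L^2(\mu)}$, which gives the first two bounds. The third follows from $f''=-\psi'-(Sf)'$. ∎

## 3. Comparison with independent particles

**Lemma 3.** *We have $P_N\le CN^\beta\rho^{\otimes N}$. Consequently, for bounded measurable $\phi$ and $1\le q<\infty$,*

$$\|\nu(\phi)\|_q\le C\|\phi\|_\infty\sqrt{\log N}.\tag{3}$$

*Proof.* For an even kernel $w$, put

$$Q[w]=\frac1N\sum_{j\ne l}w(x_j-x_l)-2\sum_j(w*\rho)(x_j)+N\mu(w*\rho).$$

By Lemma 1, $P_N=\mathcal Z^{-1}e^{-\beta Q[g]}\rho^{\otimes N}$ for a normalising constant $\mathcal Z$. Under $\mu^{\otimes N}$, the mean of $Q[g]$ is $-\int\rho\,G\rho\le0$, so $\mathcal Z\ge1$ by Jensen's inequality. For the first claim it thus suffices to show $Q[g]\ge-\log N-C$.

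Let $r=e^{-1/N}$ and $g_r(x)=-\log|1-re^{ix}|=\sum_{k\ge1}r^k\cos(kx)/k$. Then

$$Q[g_r]=\sum_{k\ge1}\frac{r^k}k|\nu(e_k)|^2-g_r(0)\ge\log(1-r)\ge-\log(2N).$$

The identity $|1-re^{ix}|^2=(1-r)^2+r|1-e^{ix}|^2$ gives $g-g_r\ge\frac12\log r=-\frac1{2N}$. Also, since $1-r^k\le k/N$ and $\rho\in H^1$,

$$\|(g-g_r)*\rho\|_\infty\le\sum_{k\ge1}\frac{1-r^k}k|\mu(e_k)|\le\frac CN .$$

Hence $Q[g-g_r]\ge-C$. Adding the two lower bounds proves the first claim.

For real $\phi$ with $|\phi|\le1$, Hoeffding's inequality under $\mu^{\otimes N}$ now gives

$$\mathbb P(|\nu(\phi)|>t)\le CN^\beta e^{-t^2/2}.$$

This is at most $Ce^{-t^2/4}$ when $t\ge2\sqrt{\beta\log N}$, and integrating the tail proves (3). For complex $\phi$, take real and imaginary parts. ∎

## 4. Integration by parts and normal approximation

Let $\psi\in C^1$ be real, and let $f\in H^2\subset C^1$ solve (1). Define the continuous symmetric kernel

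$$K_f(x,y)=-\big(f(x)-f(y)\big)g'(x-y)=\frac{f(x)-f(y)}{2\tan\frac{x-y}2},\qquad K_f(x,x)=f'(x),$$

and the bounded random variables

$$X=\nu(\psi),\qquad A=\frac{\nu(f\psi')}{\sqrt N},\qquad B=\frac\beta{\sqrt N}\Big(\iint K_f\,d\nu\,d\nu-\mu_N(f')\Big).$$

Note that $\sigma^2+A=\mu_N(f\psi')$.

**Lemma 4.** *For every $h\in C^1(\mathbb R)$,*

$$\mathbb E[Xh(X)]=\mathbb E\big[(\sigma^2+A)h'(X)+Bh(X)\big].\tag{4}$$

*Proof.* Direct differentiation gives

$$\frac1{P_N}\sum_j\partial_j\big(f(x_j)P_N\big)=N\mu_N(f'-V'f)+\beta N\iint K_f\,d\mu_N\,d\mu_N-\beta\mu_N(f').\tag{5}$$

Let $\kappa(x)=\int K_f(x,y)\,d\mu(y)$. The function $y\mapsto(f(x)-f(y))g(x-y)$ is absolutely continuous, so we may integrate by parts in $y$. Using also the symmetry of $G$, we find

$$\kappa=G\big((\rho f)'\big)-f\,G\rho',\qquad \mu(\kappa)=-2\mu(f\,G\rho').$$

By Lemma 1, $f'-V'f=(\rho f)'/\rho+2\beta f\,G\rho'$.

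Now substitute $\mu_N=\mu+\nu/\sqrt N$ in the first two terms on the right of (5). The coefficients of $N$ and $\sqrt N$ are, respectively,

$$\mu(f'-V'f+\beta\kappa)=\int(\rho f)'=0,\qquad \nu(f'-V'f+2\beta\kappa)=-\nu(Tf)=-X.$$

So (5) equals $\sqrt N(B-X)$. Moreover $\sum_jf(x_j)\partial_jX=\sqrt N(\sigma^2+A)$. Thus (4) is the identity

$$\sum_j\int_{\mathbb T^N}\partial_j\big(f(x_j)\,h(X)\,P_N\big)\,dx=0 .$$

This identity holds because $P_N$ is absolutely continuous in each variable, with $\partial_jP_N\in L^1(\mathbb T^N)$. Indeed, $|x|^{2\beta/N-1}$ is integrable at $0$. ∎

**Lemma 5.** *Let $X,A,B$ be any bounded real random variables that satisfy (4) for all $h\in C^1(\mathbb R)$, with $\sigma>0$. Let $Z$ be a standard Gaussian. Then*

$$W_p(X,\sigma Z)\le\sigma^{-1}\|Z\|_p\|A\|_p+\|B\|_p .$$

*Proof.* By scaling, assume $\sigma=1$. Take $Z$ independent of $(X,A,B)$, and let $\Phi$ be its distribution function. For $0<\theta\le\pi/2$, put $c=\cos\theta$, $s=\sin\theta$ and $X_\theta=cX+sZ$. The distribution function of $X_\theta$ is

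$$F(\theta,t)=\mathbb E\,\Phi(\xi),\qquad \xi=(t-cX)/s.$$

It is smooth, and $\partial_tF=\mathbb E[\Phi'(\xi)/s]>0$. Apply (4) with $h(X)=\Phi'(\xi)$, for which $h'(X)=\frac cs\,\xi\,\Phi'(\xi)$. This gives

$$\partial_\theta F=\mathbb E\Big[\Big(X-\frac cs\,\xi\Big)\Phi'(\xi)\Big]=\mathbb E\big[(cA\xi+sB)\,\Phi'(\xi)/s\big].$$

Given $(X,A,B)$, the density of $X_\theta$ at $t$ is $\Phi'(\xi)/s$, and $X_\theta=t$ means $Z=\xi$. Therefore

$$v_\theta(t):=\frac{\partial_\theta F}{\partial_tF}(\theta,t)=\mathbb E[\,cAZ+sB\mid X_\theta=t\,].$$

Let $U$ be uniform on $(0,1)$, and define $Y_\theta$ by $F(\theta,Y_\theta)=U$. Then $Y_\theta$ has the law of $X_\theta$, and $\partial_\theta Y_\theta=-v_\theta(Y_\theta)$ by the implicit function theorem. Conditional expectation contracts $L^p$, so

$$\|\partial_\theta Y_\theta\|_p\le\cos\theta\,\|Z\|_p\|A\|_p+\sin\theta\,\|B\|_p .$$

Integrating over $[\varepsilon,\pi/2]$ gives

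$$W_p(X_\varepsilon,Z)\le\|Y_\varepsilon-Y_{\pi/2}\|_p\le\|Z\|_p\|A\|_p+\|B\|_p.$$

Finally, $X_\varepsilon\to X$ in $L^p$ as $\varepsilon\to0$. ∎

## 5. Proof of part (a)

Adding a constant to $\psi$ changes neither $X$ nor $f$, so assume $\int\psi\,dx=0$. If $\sigma=0$, then $f=0$ by Lemma 2, so $\psi=0$ and there is nothing to prove. Assume $\sigma>0$.

For $k\ge1$, $z=e^{ix}$ and $\zeta=e^{iy}$, a geometric sum gives

$$K_{e_k}(x,y)=\frac i2\,(z+\zeta)\,\frac{z^k-\zeta^k}{z-\zeta}=\frac i2(z^k+\zeta^k)+i\sum_{l=1}^{k-1}z^l\zeta^{k-l}.$$

In particular $|K_{e_k}|\le k$. Since $\nu(1)=0$,

$$\iint K_{e_k}\,d\nu\,d\nu=i\sum_{l=1}^{k-1}\nu(e_l)\,\nu(e_{k-l}).$$

Negative $k$ follow by conjugation. Put

$$m_q=\sup_{k\in\mathbb Z}\|\nu(e_k)\|_q,\qquad [f]=\sum_k|k|\,|\hat f_k| .$$

By Lemma 2, $[f]\le C\|f\|_{H^2}\le C\|\psi'\|_{L^2}$, so the series $K_f=\sum_k\hat f_kK_{e_k}$ converges uniformly. Also $\|f'\|_\infty\le[f]$. The Minkowski and Cauchy–Schwarz inequalities then give

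$$\|B\|_p\le\frac\beta{\sqrt N}\,[f]\,\big(m_{2p}^2+1\big).\tag{6}$$

Apply (3) to each $e_k$ and to $f\psi'$, and use $\|f\|_\infty\le C\sigma$ from Lemma 2. We obtain

$$\|B\|_p\le C\|\psi'\|_{L^2}\frac{\log N}{\sqrt N},\qquad \|A\|_p\le C\sigma\|\psi'\|_\infty\sqrt{\frac{\log N}N}.$$

Lemmas 4 and 5 now give (a). ∎

This completes the proof of the Hardy–Lambert theorem. The last section is needed only for the optimal rate.

## 6. The optimal rate

### Proof of part (b)

We first use (4) to show that $m_q\le C$. It suffices to treat even integers $q\ge2$. Taking $h(x)=x^{q-1}$ and applying Hölder's inequality gives

$$\|X\|_q^2\le(q-1)\|f\psi'\|_\infty+\|B\|_q\|X\|_q .$$

By (3) and (6), $\|B\|_q\le C[f]\log N/\sqrt N\le C[f]$. So for every real $\psi\in C^1$,

$$\|\nu(\psi)\|_q\le C\big(\|f\psi'\|_\infty^{1/2}+[f]\big).\tag{7}$$

Take $\psi(x)=\cos(kx+a)$ with $k\ge1$ and $a\in\mathbb R$, and let $\tau(x)=\sin(kx+a)/k$. By (2), $T(f+\tau)=-S\tau+\text{const}$, and $\int(f+\tau)\,dx=0$. Lemma 2, applied to the function $-S\tau$, yields

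$$\|f+\tau\|_{H^1}\le C\|\tau\|_{L^2}\le C/k,\qquad \|f+\tau\|_{H^2}\le C\|\tau\|_{H^1}\le C.$$

Since $\|\tau\|_\infty=1/k$ and $[\tau]=1$, we get $\|f\|_\infty\le C/k$ and $[f]\le C$. The right side of (7) is thus bounded uniformly in $k$, $a$ and $N$. This proves $m_q\le C$.

Now let $\psi\in H^2$, with $\int\psi\,dx=0$ and $\sigma>0$ as before. By (6), $\|B\|_p\le C\|\psi''\|_{L^2}/\sqrt N$. Expanding $f\psi'\in H^1$ in its Fourier series gives

$$\sqrt N\,\|A\|_p\le Cm_p\|f\psi'\|_{H^1}\le C\|f\|_{H^1}\|\psi'\|_{H^1}\le C\sigma\|\psi''\|_{L^2}.$$

Lemmas 4 and 5 give (b). ∎

### Proof of part (c)

Let $V=0$, so that $\rho=1/(2\pi)$, and write $\nu_k=\nu(e_k)$. For $\psi=\cos(kx+a)$ with $k\ge1$, the solution in the proof of Lemma 2 is $u=\psi/(1+\beta/k)$. Hence $\mathbb E|\nu_k|^2\to k/(k+\beta)$, by (a) with $p=2$.

Formula (5) holds for any $C^1$ function $f$. For $f=e_1$, its right side is $i\sqrt N(1+\beta-\beta/N)\nu_1$. Multiply it by $\nu_1\nu_{-2}P_N$ and integrate by parts to get

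$$\sqrt N\Big(1+\beta-\frac\beta N\Big)\mathbb E[\nu_1^2\nu_{-2}]=2\,\mathbb E|\nu_1|^2-\mathbb E|\nu_2|^2\longrightarrow\frac2{1+\beta}-\frac2{2+\beta}>0 .$$

Let $X=\nu(\cos x+\cos2x)$. By rotation invariance, $\mathbb EX^3=\frac34\mathbb E[\nu_1^2\nu_{-2}]$. So $\mathbb EX^3\ge c/\sqrt N$ for some $c>0$ and all large $N$.

All moments of $X$ are bounded uniformly in $N$, because $m_q\le C$. For $p>1$ and any coupling of $X$ with $Y\sim\mathcal N(0,\sigma^2)$, Hölder's inequality therefore gives

$$\mathbb EX^3=\mathbb E\big[(X-Y)(X^2+XY+Y^2)\big]\le C\|X-Y\|_p .$$

Thus $W_p(X,\mathcal N(0,\sigma^2))\ge c'/\sqrt N$ for some $c'>0$ and all large $N$. ∎
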